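\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Random Overlap Structures of Gauge-Invariant Spin Glasses:\\ Sharp Inequalities and Rigidity of the Parisi Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the error term in the extended Ghirlanda--Guerra identities is a positive semidefinite form. This holds for every gauge-invariant Gaussian spin glass, at every size and temperature and with no perturbation, and in particular for the Edwards--Anderson model in every dimension. It follows that the sample-to-sample fluctuations of the overlap distribution never exceed those predicted by Parisi's theory, and that a limiting overlap array is a Ruelle probability cascade exactly when this bound is attained. For the link overlap we also prove a converse to Panchenko's theorem: ultrametricity alone forces a Ruelle cascade. Finally, every pattern of overlaps that has positive averaged probability occurs in almost every sample. Whether the Edwards--Anderson model attains the bound is left open.
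\end{abstract}

\section{Introduction}
This paper concerns the overlap laws that a spin glass can produce when no mean-field structure is assumed. Let $\Sigma_N=\{-1,+1\}^N$, and write $\sigma\sigma'$ for the coordinatewise product. Let $(H(\sigma),\sigma\in\Sigma_N)$ be a Gaussian vector with law $P$ and expectation $E$. Its Gibbs measure is
$$
\G(\sigma)=\frac{e^{H(\sigma)}}{Z},\qquad Z=\sum_\sigma e^{H(\sigma)},
$$
the temperature being included in $H$. We call the spin glass \emph{gauge invariant} if $H$ is centered and $E\,H(\sigma)H(\sigma')$ depends only on $\sigma\sigma'$. The Sherrington--Kirkpatrick (SK) model is an example. So is the Edwards--Anderson (EA) model
\begin{equation}\label{eq:EA}
H(\sigma)=\beta\sum_{\{i,j\}\in\mathcal E}g_{ij}\sigma_i\sigma_j ,
\end{equation}
where $\mathcal E$ is the edge set of a box or torus in $\Z^d$ and the $g_{ij}$ are independent standard Gaussians. Fixed boundary spins and centered Gaussian fields may be added.

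The Parisi ansatz predicts that the overlaps of independent samples from $\G$ are ultrametric in the limit and follow a Ruelle probability cascade (RPC). Arguin and Chatterjee \cite{AC} proposed to study this prediction for all Gaussian spin glasses at once, through the limiting Random Overlap Structures (ROSt's) and their stochastic stability. Panchenko \cite{Pan} then proved that the extended Ghirlanda--Guerra (GG) identities imply ultrametricity. These identities are now known for the unperturbed SK model \cite{AL}. For the EA model in fixed dimension, the link overlap is known to be stochastically stable \cite{AD} and to satisfy the linear GG identities \cite{CG}. The nonlinear identities have been obtained only after perturbing the Hamiltonian \cite{CMS}, or for local overlaps as $d\to\infty$ \cite{ALMP}.

Our main result is that the nonlinear identities always hold as inequalities. More precisely, their error term is a positive semidefinite form, already in finite volume. By the Cauchy--Schwarz inequality, the identities for any number of replicas are then controlled by those for three. The cascades turn out to be the equality cases of a universal bound, and the whole Parisi ansatz is equivalent to one scalar identity. This identity involves only the mean and the variance of the quenched distribution of a single overlap.

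There are two further results. For the link overlap, ultrametricity by itself implies the extended GG identities, so the geometric part of the ansatz determines the law of the weights. For any overlap, the set of patterns that occur in a sample is not random in the limit.

We do not prove that the EA model is ultrametric. We reduce that statement to one equality and prove one of its two inequalities. The other is false for some gauge-invariant models (Section \ref{sec:examples}), so a proof of it must use more about the lattice.

The starting point is that the disorder, conditioned on finitely many replicas, has a log-concave law. This idea is not ours. It is used with the Brascamp--Lieb inequality in \cite{BM,MMP,ALMP}, and it underlies the concavity of the free energy in the covariance \cite{CHI,ALMP}. The step in which the Hessian of $\log Z$ absorbs a Gibbs covariance appears in \cite[Lemma 5.5]{BM}. Here we apply it to arbitrary functions of the Gibbs measure and identify the resulting form with the GG error term. To our knowledge, Theorems \ref{thm:psd}--\ref{thm:pattern} are new.

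The statements follow in Sections \ref{sec:statements} and \ref{sec:EA}. The finite-volume inequalities are proved in Section \ref{sec:finite} and their equality cases in Section \ref{sec:rigid}. Section \ref{sec:typical} treats typical samples and ends with examples.

\subsection{Overlap Inequalities and Random Overlap Structures}\label{sec:statements}
Let $\sigma^1,\sigma^2,\dots$ be independent samples from $\G$, called replicas. We write $\langle\cdot\rangle$ for their average and $\nu(\cdot)=E\langle\cdot\rangle$. A function of replicas is \emph{invariant} if it is unchanged when all replicas are multiplied by the same element of $\Sigma_N$. For $\phi:\Sigma_N\to\R$ put $\phi_{kl}=\phi(\sigma^k\sigma^l)$. For an invariant function $f$ of $n\ge2$ replicas, the \emph{GG defect} is
\begin{equation}\label{eq:defect}
\Delta(f,\phi)=\nu(f)\,\nu(\phi_{12})+\sum_{l=2}^n\nu(f\phi_{1l})-n\,\nu(f\phi_{1,n+1}).
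\end{equation}
Its simplest instance is
$$
\Delta(\phi):=\Delta(\phi_{12},\phi)=\nu(\phi_{12})^2+\nu(\phi_{12}^2)-2\nu(\phi_{12}\phi_{13}).
$$

\begin{thm}\label{thm:psd}
For every gauge-invariant Gaussian spin glass, every $\phi$, and every invariant function $f$ of $n\geq2$ replicas,
$$
\Delta(\phi)\ge0\qquad\text{and}\qquad \Delta(f,\phi)^2\le(n-1)\,\nu(f^2)\,\Delta(\phi).
$$
\end{thm}

The next result bounds the fluctuations of $\langle\phi_{12}\rangle$ from sample to sample. It also shows that saturating the bound forces the defect to vanish.

\begin{thm}\label{thm:third}
In the same setting, let $V=\nu(\phi_{12}^2)-\nu(\phi_{12})^2$. Then
$$
\Var\langle\phi_{12}\rangle\le\frac V3\qquad\text{and}\qquad \Delta(\phi)^2\le5V\big(V-3\Var\langle\phi_{12}\rangle\big).
$$
\end{thm}

We now pass to the limit. An \emph{overlap} is a positive semidefinite kernel $r(\sigma,\sigma')$ that depends only on $\sigma\sigma'$ and equals $1$ on the diagonal. It need not be the covariance of $H$. Given gauge-invariant spin glasses $H_N$ and overlaps $r_N$, the laws of the arrays $(r_N(\sigma^k,\sigma^l))_{k,l\ge1}$ under $\nu$ have limit points. We call such a limit $Q=(q_{kl})$ a \emph{limit ROSt}, and write $\E$ for its expectation.

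By the Dovbysh--Sudakov theorem (see \cite[Theorem 1.2]{AC}), we may assume that $q_{kl}=v^k\cdot v^l$ for $k\ne l$. Here the $v^k$ are i.i.d.\ samples from a random probability measure $\mu$ on the unit ball of a Hilbert space. The defect of $Q$ is defined by \eqref{eq:defect}, with $\E$ in place of $\nu$, with $\phi_{kl}=\phi(q_{kl})$, and with $f$ a function of $(q_{kl})_{k<l\le n}$.

The \emph{extended GG identities} state that $\Delta(f,\phi)=0$ for all bounded measurable $f$ and $\phi$. Polynomial $\phi$ suffice. The \emph{linear} identities are the case $\phi(q)=q$. We use the following theorem of Panchenko \cite{Pan}, \cite[Chapter 2]{PanBook}: a ROSt satisfies the extended GG identities if and only if it is the RPC associated with the law of $q_{12}$, and it is then ultrametric.

\begin{thm}\label{thm:rigid}
Let $Q$ be a limit ROSt. Let $\gamma=\E|q-q'|$, where $q,q'$ are independent copies of $q_{12}$. Then
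\begin{equation}\label{eq:gini}
\E|q_{12}-q_{13}|\ge\frac\gamma2\qquad\text{and}\qquad \E|q_{12}-q_{34}|\ge\frac{2\gamma}3 ,
\end{equation}
and the following are equivalent.
\begin{enumerate}
\item[(a)] $Q$ is an RPC.
\item[(b)] $\E|q_{12}-q_{13}|=\gamma/2$.
\item[(c)] $\E|q_{12}-q_{34}|=2\gamma/3$.
\end{enumerate}
Suppose in addition that $H_N$ has covariance $t_Nr_N$ with $t_N\to\infty$. Then these are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] $Q$ is ultrametric: $q_{12}\ge\min(q_{13},q_{23})$ almost surely.
\item[(e)] For some constant $K$, the matrix $\big(K(1+q_{kl})-(1+q_{kl})^2\big)_{k,l\geq1}$ is almost surely positive semidefinite.
\end{enumerate}
\end{thm}

Condition (c) makes no reference to triples of replicas. It is a property of the random distribution of one overlap, and yet it implies ultrametricity.

The last theorem says that whatever is seen on average is seen in a typical sample.

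\begin{thm}\label{thm:pattern}
Consider a gauge-invariant Gaussian spin glass.
\begin{enumerate}
\item Let $A\subset\Sigma_N$ and $p=\nu(\sigma^1\sigma^2\in A)$. For every $\epsilon\in(0,1)$,
$$P\big(\G^{\otimes2}\{\sigma^1\sigma^2\in A\}\le\epsilon\big)\le2\epsilon^{p}.$$
\item For all $n\geq 2$ and $p,\eta\in(0,1)$ there is $\epsilon>0$, depending only on $n,p,\eta$, with the following property. If $0\le f\le1$ is an invariant function of $n$ replicas and $\nu(f)\ge p$, then $P(\langle f\rangle<\epsilon)\le\eta$.
\end{enumerate}
Consequently, in a limit ROSt the support of the law of $(q_{kl})_{k<l\le n}$ given $\mu$ is almost surely the support of its averaged law. In particular, $\mu$ is ultrametric with probability $0$ or $1$.
\end{thm}

\subsection{Application to the Edwards--Anderson Model}\label{sec:EA}
Consider the model \eqref{eq:EA} in any dimension, at any $\beta>0$, on boxes or tori of growing size. The link overlap and the squared spin overlap are
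$$
r^{\rm link}(\sigma,\sigma')=\frac1{|\mathcal E|}\sum_{\{i,j\}\in\mathcal E}\sigma_i\sigma_j\sigma_i'\sigma_j',\qquad
r^{\rm spin}(\sigma,\sigma')=\Big(\frac1N\sum_i\sigma_i\sigma_i'\Big)^2 .
$$
For either choice, let $X_N(c)=\G^{\otimes2}\{r(\sigma^1,\sigma^2)\le c\}$ and $x_N(c)=EX_N(c)$. In the mean-field theory the variance of $X_N(c)$ tends to $x(c)(1-x(c))/3$, where $x=\lim x_N$ \cite{MPSTV}. Relations of this kind have been tested numerically in three dimensions \cite{Janus}.

\begin{cor}\label{cor:EA}
For either overlap and for all $N$, $c$ and $\epsilon\in(0,1)$,
$$
\Var X_N(c)\le\tfrac13\,x_N(c)\big(1-x_N(c)\big),\qquad P\big(X_N(c)\le\epsilon\big)\le2\epsilon^{x_N(c)}.
$$
Every limit ROSt is an RPC if and only if
\begin{equation}\label{eq:crit}
\int_{-1}^1\Big[\tfrac13\,x_N(c)\big(1-x_N(c)\big)-\Var X_N(c)\Big]dc\longrightarrow0 .
\end{equation}
For the link overlap, \eqref{eq:crit} holds if and only if every limit ROSt is ultrametric.
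\end{cor}

Theorem \ref{thm:third} with $\phi=r^{\rm spin}$ also shows that the order-parameter fluctuation ratio
$$
\frac{\Var\langle r^{\rm spin}_{12}\rangle}{\nu\big((r^{\rm spin}_{12})^2\big)-\nu(r^{\rm spin}_{12})^2},
$$
studied in \cite{RS}, is at most $1/3$ at every size and temperature.

\section{The Disorder Conditioned on Replicas}\label{sec:finite}

\subsection{Comparison with the Dirichlet Process}
No symmetry is needed in this subsection. Write $H(\sigma)=H_0(\sigma)+g\cdot y_\sigma$, where $H_0$ is deterministic, $y_\sigma\in\R^M$, and $g$ is a standard Gaussian vector. For $\tau=(\tau^1,\dots,\tau^n)\in\Sigma_N^n$, let $P^\tau$ be the law of $g$ under $\nu$ given that the first $n$ replicas equal $\tau$. Its density is proportional to $e^{-U}$, where
$$
U(g)=\frac{|g|^2}2-\sum_{l=1}^ng\cdot y_{\tau^l}+n\log Z .
$$
For $a\in\R^M$ we have
\begin{equation}\label{eq:hess}
a\cdot(\nabla^2U)a=|a|^2+n\Var_\G(a\cdot y).
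\end{equation}
Given $g$ and the first $n$ replicas, the other replicas are still i.i.d.\ with law $\G$.

We use two classical results. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that, under a probability density proportional to $e^{-U}$ with $\nabla^2U>0$, a smooth square-integrable function $F$ satisfies
$$\Var F\le E\big[\nabla F\cdot(\nabla^2U)^{-1}\nabla F\big].$$
Pr\'ekopa's theorem \cite{Pre} states that marginals of log-concave functions are log-concave.

If $F$ is a polynomial in the weights $\G(\sigma)$, write $F'(\sigma)=\partial F/\partial\G(\sigma)$.

\begin{prop}\label{prop:dir}
For every $\tau\in\Sigma_N^n$, every polynomial $F$ and every $h:\Sigma_N\to\R$,
\begin{align}
\Var^\tau F&\le\frac1n\,E^\tau\Var_\G(F'),\label{eq:poincare}\\
E^\tau\big[\G(e^h)^{-n}\big]&\le\exp\big(-nE^\tau\G(h)\big).\label{eq:MK}
\end{align}
\end{prop}

\begin{proof}
The chain rule gives $a\cdot\nabla F=\Cov_\G(F',a\cdot y)$. By \eqref{eq:hess},
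\begin{align*}
\nabla F\cdot(\nabla^2U)^{-1}\nabla F&=\max_a\big\{2a\cdot\nabla F-a\cdot(\nabla^2U)a\big\}\\
&\le\sup_a\big\{2\Cov_\G(F',a\cdot y)-n\Var_\G(a\cdot y)\big\}\le\frac1n\Var_\G(F').
\end{align*}
The Brascamp--Lieb inequality now yields \eqref{eq:poincare}.

Next let $L(s)=E^\tau[\G(e^{sh})^{-n}]$. Up to a constant factor,
$$
L(s)=\int\exp\Big(-\frac{|g|^2}2+\sum_{l=1}^ng\cdot y_{\tau^l}-n\log\sum_\sigma e^{H(\sigma)+sh(\sigma)}\Big)dg .
$$
The integrand is log-concave in $(g,s)$, so $\log L$ is concave. Since $L(0)=1$, we get $\log L(1)\le L'(0)=-nE^\tau\G(h)$.
\end{proof}

For a Dirichlet process of total mass $n$, \eqref{eq:poincare} is the sharp Poincar\'e inequality \cite{St}, and \eqref{eq:MK} is an equality \cite{CR}. So a Gibbs measure seen from $n$ of its samples fluctuates no more than such a process.

\subsection{The Ghirlanda--Guerra Defect}
From now on the spin glass is gauge invariant. For each $\rho\in\Sigma_N$, the process $H(\rho\,\cdot)$ has the law of $H$. Therefore every invariant function $f$ satisfies
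\begin{equation}\label{eq:gauge}
\nu(f\mid\sigma^1=\tau)=\nu(f)\qquad\text{for all }\tau\in\Sigma_N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:psd}]
Fix $\tau\in\Sigma_N$. By \eqref{eq:poincare} with $n=1$, the symmetric bilinear form
$$
\mathcal D(F_1,F_2)=E^\tau\Cov_\G(F_1',F_2')-\Cov^\tau(F_1,F_2)
$$
is positive semidefinite. Take
$$F_f=\langle f(\tau,\sigma^2,\dots,\sigma^n)\rangle,\qquad F_\phi=\langle\phi(\tau\sigma^2)\rangle .$$
Then $F_\phi'=\phi(\tau\,\cdot)$ and $F_f'=\sum_{l=2}^nf_l$, where $f_l(\sigma)$ is the Gibbs average of $f$ with $\sigma^1=\tau$ and $\sigma^l=\sigma$ held fixed. By \eqref{eq:gauge},
\begin{align*}
E^\tau\Cov_\G(F_f',F_\phi')&=\sum_{l=2}^n\big(\nu(f\phi_{1l})-\nu(f\phi_{1,n+1})\big),\\
\Cov^\tau(F_f,F_\phi)&=\nu(f\phi_{1,n+1})-\nu(f)\nu(\phi_{12}).
\end{align*}
Subtracting gives $\mathcal D(F_f,F_\phi)=\Delta(f,\phi)$. In particular $\Delta(\phi)=\mathcal D(F_\phi,F_\phi)\ge0$.

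The variables $f_l(\sigma^l)-F_f$, $2\le l\le n$, are the projections of $f$ onto mutually orthogonal subspaces of $L^2(\G^{\otimes(n-1)})$. Hence
$$\sum_{l=2}^n\Var_\G(f_l)\le\langle f(\tau,\sigma^2,\dots,\sigma^n)^2\rangle ,$$
and so
$$
\mathcal D(F_f,F_f)\le E^\tau\Var_\G(F_f')\le(n-1)\,\nu(f^2).
$$
The Cauchy--Schwarz inequality for $\mathcal D$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Adding a constant to $\phi$ changes none of the quantities involved, so assume $\nu(\phi_{12})=0$. Work in the space of such functions, with inner product $(\phi,\psi)=\nu(\phi_{12}\psi_{12})$. Thus $V=\|\phi\|^2$. Define
$$
(T\phi)(\sigma^1\sigma^2)=\nu(\phi_{13}\mid\sigma^1,\sigma^2),\qquad C(\phi,\psi)=\nu(\phi_{12}\psi_{34}).
$$
The conditional expectation depends only on $\sigma^1\sigma^2$, by gauge invariance. Exchanging the first two replicas shows that it also equals $\nu(\phi_{23}\mid\sigma^1,\sigma^2)$.

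Since $(\psi,T\phi)=\nu(\psi_{12}\phi_{13})$, the operator $T$ is symmetric. Jensen's inequality in $\sigma^1$ gives
\begin{equation}\label{eq:CT}
0\le C(\phi,\phi)\le(\phi,T\phi).
\end{equation}
Moreover $\Delta(\phi)=(\phi,(1-2T)\phi)$. By Theorem \ref{thm:psd} and \eqref{eq:CT}, the spectrum of $T$ lies in $[0,1/2]$.

Put $B=(\phi,T\phi)$ and $C=C(\phi,\phi)=\Var\langle\phi_{12}\rangle$. Apply \eqref{eq:poincare} with $n=2$ to $F=\G(h)$, where $h(\sigma)=\phi(\tau^1\sigma)+\phi(\tau^2\sigma)$. Here $E^\tau F=2(T\phi)(\tau^1\tau^2)$. Now average over $\tau$ with the law of $(\sigma^1,\sigma^2)$ under $\nu$. The averages of $\G(h)^2$ and $\G(h^2)$ are $2B+2C$ and $2V+2B$. We obtain
$$
2B+2C-4\|T\phi\|^2\le V-C .
$$
Equivalently,
\begin{equation}\label{eq:eps}
\delta:=V-3C\ge2\big(\phi,T(1-2T)\phi\big)\ge0 .
\end{equation}
This is the first claim. It also shows that the form $(\cdot,\cdot)-3C(\cdot,\cdot)$ is positive semidefinite.

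For the second claim let $\psi=(1-2T)\phi$. Then $\|\psi\|^2\le V$, and by \eqref{eq:CT} and \eqref{eq:eps},
$$
C(\psi,\psi)\le(\phi,T(1-2T)^2\phi)\le\delta/2 .
$$
Applying the Cauchy--Schwarz inequality to both positive forms,
$$
\Delta(\phi)=\big[(\phi,\psi)-3C(\phi,\psi)\big]+3C(\phi,\psi)\le\sqrt{\delta V}+3\sqrt{\frac V3\cdot\frac\delta2}.
$$
Finally $(1+\sqrt{3/2})^2<5$.
\end{proof}

\section{The Parisi Ansatz from a Single Identity}\label{sec:rigid}
Theorems \ref{thm:psd} and \ref{thm:third} involve only expectations of functions of finitely many replicas. They therefore hold for a limit ROSt when $f$ and $\phi$ are continuous functions of the overlaps. They extend to bounded measurable $f$ and $\phi$ by bounded almost sure approximation.

\subsection{The Equality Cases}
\begin{proof}[Proof of \eqref{eq:gini} and of the equivalence of (a), (b), (c)]
Let $\phi_c(q)=\one\{q\le c\}$, $X(c)=\mu^{\otimes2}\{v\cdot v'\le c\}$ and $x(c)=\E X(c)$. For $q,q'\in[-1,1]$,
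$$|q-q'|=\int_{-1}^1(\phi_c(q)-\phi_c(q'))^2\,dc .$$
It follows that
\begin{gather*}
\gamma=2\int_{-1}^1x(1-x)\,dc,\qquad \E|q_{12}-q_{34}|=2\int_{-1}^1\E[X(1-X)]\,dc,\\
\E|q_{12}-q_{13}|=\int_{-1}^1\big(\Delta(\phi_c)+x(1-x)\big)\,dc .
\end{gather*}
Hence
\begin{align}
\E|q_{12}-q_{13}|-\frac\gamma2&=\int_{-1}^1\Delta(\phi_c)\,dc,\label{eq:int1}\\
\E|q_{12}-q_{34}|-\frac{2\gamma}3&=2\int_{-1}^1\Big[\frac{x(c)(1-x(c))}3-\Var X(c)\Big]dc.\label{eq:int2}
\end{align}
Both integrands are nonnegative, which proves \eqref{eq:gini}.

If (c) holds, the integrand in \eqref{eq:int2} vanishes for almost every $c$. By Theorem \ref{thm:third} so does $\Delta(\phi_c)$, and (b) follows.

If (b) holds, then $\Delta(\phi_c)=0$ for almost every $c$. By Theorem \ref{thm:psd}, $\Delta(f,\phi_c)=0$ for these $c$ and all $f$. We have $\Delta(f,1)=0$ and $q^p=1-\int_{-1}^1pc^{p-1}\phi_c(q)\,dc$. So the extended GG identities hold, and Panchenko's theorem gives (a).

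If (a) holds, the GG identities with $n=3$ and $n=2$ give
$$
3\,\E\phi_{12}\phi_{34}=(\E\phi_{12})^2+2\,\E\phi_{12}\phi_{13}=2(\E\phi_{12})^2+\E\phi_{12}^2 .
$$
With $\phi=\phi_c$, the integrand in \eqref{eq:int2} vanishes, which is (c).
\end{proof}

\subsection{Ultrametricity Implies the Cascade}
We first need the linear identities. The following argument is the one used in \cite{ALMP} for local overlaps.

\begin{lem}\label{lem:linear}
If $H$ has covariance $t\,r$, where $r$ is an overlap, then $\Delta(f,r)^2\le\nu(f^2)/t$.
\end{lem}
\begin{proof}
Gaussian integration by parts gives
$$
\nu\big(fH(\sigma^1)\big)-\nu(f)\,\nu\big(H(\sigma^1)\big)=t\,\Delta(f,r).
$$
Since $\nabla^2U\ge I$, the Brascamp--Lieb inequality gives $\Var^\tau H(\tau)\le|y_\tau|^2=t$. By gauge invariance $E^\tau H(\tau)$ does not depend on $\tau$. So $H(\sigma^1)$ has variance at most $t$ under $\nu$, and the claim follows from the Cauchy--Schwarz inequality.
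\end{proof}

The next proposition is a reverse of the inequality $\Delta(\phi)\geq 0$. It holds for any ROSt with the linear identities, provided that $v\mapsto\phi(v^1\cdot v)$ behaves like a bounded affine function on the support.

\begin{prop}\label{prop:reverse}
Let $Q$ be a ROSt satisfying the linear GG identities, and let $\phi$ be bounded and measurable. Suppose there is a constant $K_\phi$ such that almost surely, for all finitely supported real sequences $(a_l)_{l\ge2}$,
\begin{equation}\label{eq:bounded}
\Big(\sum_la_l\,\phi(q_{1l})\Big)^2\le K_\phi\sum_{k,l}a_ka_l(1+q_{kl}).
\end{equation}
Then $\Delta(\phi)\le0$.
\end{prop}

\begin{proof}
Fix $n\ge2$ and let $\F_n$ be the $\sigma$-field generated by $(q_{kl})_{k<l\le n}$. Consider bounded functions $h(v)$ that depend only on these overlaps and on $v^1\cdot v,\dots,v^n\cdot v$. Write $\bar h=\E[h(v^{n+1})\mid\F_n]$, and define the symmetric bilinear form
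$$
d_n(h,h')=\E\big[h(v^{n+1})h'(v^{n+1})\big]-(n+1)\,\E\big[h(v^{n+1})h'(v^{n+2})\big]+n\,\E[\bar h\,\bar h'] .
$$
On the diagonal,
\begin{equation}\label{eq:dn}
d_n(h,h)=\E\Var_\mu(h)-n\,\E\big(\mu(h)-\bar h\big)^2\le\E\,h(v^{n+1})^2 .
\end{equation}
Let $\varphi(v)=\phi(v^1\cdot v)$. We bound $d_n(\varphi,\varphi)$ from below and from above.

\smallskip
\emph{Step 1: $d_n(\varphi,\varphi)\ge\Delta(\phi)/n$.} Put $Y=\mu(\varphi)$ and $s=\E\Var_\mu(\varphi)$, so that $\Delta(\phi)=s-\Var Y$. Given $\mu$ and $v^1$, the variables $\phi(q_{1l})$, $l\ge2$, are i.i.d.\ with mean $Y$. The estimator
$$
\hat Y=\frac1n\Big(\E Y+\sum_{l=2}^n\phi(q_{1l})\Big)
$$
is $\F_n$-measurable, and $\bar\varphi=\E[Y\mid\F_n]$. Therefore
$$
\E(Y-\bar\varphi)^2\le\E(Y-\hat Y)^2=\frac{\Var Y+(n-1)s}{n^2}.
$$
Inserting this in the identity in \eqref{eq:dn} proves the claim.

\smallskip
\emph{Step 2: affine functions are null vectors of $d_n$.} Let $\ell(v)=\sum_{j\le n}b_j(1+v^j\cdot v)$, with bounded $\F_n$-measurable coefficients $b_j$. By the linear identities and exchangeability, for $j\le m$,
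$$
m\,\E[q_{j,m+1}\mid\F_m]=\E q_{12}+\sum_{l\le m,\ l\ne j}q_{jl}.
$$
Comparing $m=n$ with $m=n+1$ gives
$$
(n+1)\,\E[\ell(v^{n+2})\mid\F_{n+1}]=n\bar\ell+\ell(v^{n+1}).
$$
Multiply by $h(v^{n+1})$ and take expectations. The result is $d_n(h,\ell)=0$ for every $h$.

\smallskip
\emph{Step 3: approximation by affine functions.} Define recursively
$$
e_m=\phi(q_{1m})-\frac12\sum_{j=2}^{m-1}e_j(1+q_{jm}),\qquad m\ge2 .
$$
Each $e_m$ is bounded and $\F_m$-measurable. Take $\ell(v)=\frac12\sum_{j=2}^ne_j(1+v^j\cdot v)$, so that $(\varphi-\ell)(v^{n+1})=e_{n+1}$. Steps 1 and 2 and \eqref{eq:dn} give
\begin{equation}\label{eq:key}
\frac{\Delta(\phi)}n\le d_n(\varphi,\varphi)=d_n(\varphi-\ell,\varphi-\ell)\le\E\,e_{n+1}^2 .
\end{equation}

Now fix a realization of $Q$, and choose vectors $w^l$, $l\ge2$, in a Hilbert space with $w^k\cdot w^l=1+q_{kl}$. By \eqref{eq:bounded} there is a vector $u$ with $u\cdot w^l=\phi(q_{1l})$ for all $l\ge2$ and $\|u\|^2\le K_\phi$. Let $u_m=u-\frac12\sum_{j=2}^me_jw^j$, with $u_1=u$. Then $e_m=u_{m-1}\cdot w^m$. Since $\|w^m\|^2=2$,
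$$
\|u_m\|^2=\|u_{m-1}\|^2-\tfrac12e_m^2 .
$$
Hence $\sum_me_m^2\le2K_\phi$ almost surely. The right side of \eqref{eq:key} is thus summable in $n$. The harmonic series diverges, so $\Delta(\phi)\le0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:rigid}]
That (a) implies (d) is part of Panchenko's theorem.

Assume (d). For $c<1$, the matrix $(\one\{q_{kl}>c\})$ is the indicator of an equivalence relation, so it is positive semidefinite. We have
$$
4(1+q_{kl})-(1+q_{kl})^2=\int_{-1}^12(1-c)\,\one\{q_{kl}>c\}\,dc ,
$$
which gives (e) with $K=4$.

Assume (e), and let $M_p$ be the matrix with entries $(1+q_{kl})^p$. By the Schur product theorem and induction, $0\preceq M_p\preceq K^{p-1}M_1$ for all $p\ge1$. The Cauchy--Schwarz inequality for $M_p$ gives
$$
\Big(\sum_la_l(1+q_{1l})^p\Big)^2\le2^p\,a\cdot M_pa\le2^pK^{p-1}\,a\cdot M_1a .
$$
So \eqref{eq:bounded} holds for $\phi(q)=(1+q)^p$. By Lemma \ref{lem:linear}, $Q$ satisfies the linear identities, and Proposition \ref{prop:reverse} gives $\Delta(\phi)\le0$. Theorem \ref{thm:psd} then forces $\Delta(\phi)=0$, and hence $\Delta(f,\phi)=0$ for all $f$. As $p$ is arbitrary, the extended GG identities hold, and (a) follows.
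\end{proof}

\section{Properties of Typical Samples}\label{sec:typical}

\subsection{Patterns of Overlaps}
Let $A\subset\Sigma_N$ and $\epsilon\in(0,1)$, and take $h=\log(1/\epsilon)\one_A$ in \eqref{eq:MK}. On the event $\G(A)\le\epsilon$ we have $\G(e^h)\le2$. So for $\tau\in\Sigma_N^k$,
\begin{equation}\label{eq:tail}
P^\tau\big(\G(A)\le\epsilon\big)\le2^k\epsilon^{\,kE^\tau\G(A)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
For the first claim, let $\phi=\log(1/\epsilon)\one_A$. Apply \eqref{eq:MK} with $n=1$ and $h=\phi(\tau\,\cdot)$. By \eqref{eq:gauge}, the right side equals $\epsilon^p$ for every $\tau$. Averaging over $\tau$ and using Jensen's inequality,
$$
E\frac1{\langle e^{\phi_{12}}\rangle}\le E\sum_\tau\frac{\G(\tau)}{\G(e^{\phi(\tau\,\cdot)})}\le\epsilon^p .
$$
On the event in question $\langle e^{\phi_{12}}\rangle\le2$, and Markov's inequality applies.

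For the second claim, let $1\le k\le n$ and $\tau\in\Sigma_N^k$. Put
$$
Y_k(\tau)=\langle f(\tau,\sigma^{k+1},\dots,\sigma^n)\rangle,\qquad m_k(\tau)=E^\tau Y_k(\tau).
$$
We prove the following by backward induction on $k$: for all $p,\eta\in(0,1)$ there is $\epsilon=\epsilon(n,k,p,\eta)>0$ such that
\begin{equation}\label{eq:ind}
m_k(\tau)\ge p\quad\Longrightarrow\quad P^\tau\big(Y_k(\tau)<\epsilon\big)\le\eta .
\end{equation}
For $k=n$ take $\epsilon=p$. For $k<n$, consider the deterministic set $A=\{\sigma:m_{k+1}(\tau,\sigma)\ge p/2\}$. Since $m_k(\tau)=E^\tau\G(m_{k+1}(\tau,\cdot))$, we have $E^\tau\G(A)\ge p/2$. Choose $a\in(0,1)$ with $2^ka^{kp/2}\le\eta/2$. By \eqref{eq:tail}, $P^\tau(\G(A)\le a)\le\eta/2$.

Let $\epsilon'=\epsilon(n,k+1,p/2,\eta a/4)$ and $A'=\{\sigma\in A:Y_{k+1}(\tau,\sigma)<\epsilon'\}$. By the induction hypothesis,
$$
E^\tau\G(A')=\sum_{\sigma\in A}E^\tau[\G(\sigma)]\;P^{(\tau,\sigma)}\big(Y_{k+1}(\tau,\sigma)<\epsilon'\big)\le\frac{\eta a}4 .
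$$
So $P^\tau(\G(A')>a/2)\le\eta/2$. Outside an event of $P^\tau$-probability at most $\eta$, we therefore have
$$Y_k(\tau)\ge\epsilon'\,\G(A\setminus A')\ge\epsilon'a/2 .$$
This proves \eqref{eq:ind}.

By \eqref{eq:gauge}, $m_1(\tau)=\nu(f)\geq p$ for all $\tau$. With $\epsilon_1=\epsilon(n,1,p,\eta/2)$, we get $E\,\G\{\tau:Y_1(\tau)<\epsilon_1\}\le\eta/2$. With probability at least $1-\eta$ this set has weight at most $1/2$, and then $\langle f\rangle\ge\epsilon_1/2$. This proves the second claim.

Finally, let $0\le f\le1$ be a continuous function of $(q_{kl})_{k<l\le n}$ with $\E f>0$. Along the subsequence that defines $Q$, the variable $\langle f\rangle$ converges in law to $\mu^{\otimes n}(f)$, because all its moments converge. The second claim gives $\mu^{\otimes n}(f)>0$ almost surely. If instead $\E f=0$, then $\mu^{\otimes n}(f)=0$ almost surely. Applying this to countably many $f$, whose positivity sets form a base of the topology, identifies the support.
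\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:EA}]
The two bounds are Theorems \ref{thm:third} and \ref{thm:pattern} for the indicator of $\{r\le c\}$. Identity \eqref{eq:int2} holds in finite volume too, and its left side is continuous under convergence of ROSt's. By compactness, \eqref{eq:crit} holds if and only if every limit satisfies (c). The covariance of \eqref{eq:EA} is $\beta^2|\mathcal E|\,r^{\rm link}$, so (d) is equivalent to (c) for the link overlap.
\end{proof}

\subsection{Examples}\label{sec:examples}
The inequalities can be strict in the limit. Take two uncoupled random energy models at low temperature, as at the end of \cite{AC}. This spin glass is gauge invariant, and its normalized covariance converges to $(q'+q'')/2$. Here $q'$ and $q''$ are independent one-step cascades with values in $\{0,1\}$, each equal to $1$ with some probability $y\in(0,1)$. For $\phi=\one\{q=1\}$,
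$$
\Delta(\phi)=y^4+y^2-2\Big(\frac{y+y^2}2\Big)^2=\frac{y^2(1-y)^2}2>0 .
$$
The limit is stochastically stable and is not ultrametric.

The inequalities do not follow from stochastic stability. Consider a convex combination of RPC's, and let $m_\phi$ be the mean of $\phi(q_{12})$ in the randomly chosen component. The GG identities in each component give
$$
\Delta(\phi)=-\Var m_\phi .
$$
This is negative for some $\phi$ unless there is only one component. Such mixtures are stable under all the cavity fields considered in \cite{AC}, and they appear in the conclusion of the ultrametricity conjecture stated there. By Theorem \ref{thm:psd}, they are never limits of gauge-invariant Gaussian spin glasses.

The rigidity in Theorem \ref{thm:rigid} does not follow from stochastic stability either. The quantity \eqref{eq:int1} is positive in the first example and negative in the second. It therefore vanishes for some convex combination of the two. That ROSt is stochastically stable and satisfies (b), but it is not ultrametric.

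\end{document}
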